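\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp nonparametric identification in autoregressive models\\ for panel data causal inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debiased autoregressive models estimate policy effects by adjusting for the outcome that each unit would have had in the previous period without the policy. Their justification, due to Antonelli et al.\ (2024), assumes constant treatment effects together with either a known parametric model or a period in which no unit is treated. We determine what is identified without these conditions. Under constant effects and staggered adoption, we show that a monotonicity condition on the observed data identifies the effect nonparametrically, with no untreated period. The condition is best possible for any number of periods, any increasing sequence of treated shares, and any Lipschitz regression functions. In the linear model it says that some autoregressive coefficient differs from the growth factor of the treated share, and the original identification result fails without it. We then allow arbitrary effect heterogeneity. Given an untreated first period, the effect on the treated remains identified in every period and has an efficient, doubly robust estimator. We derive the exact identified interval for the average treatment effect and characterize when it is a single point.
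\end{abstract}

\section{Introduction}

States adopt health and social policies at different times, often in reaction to the outcome that the policy is meant to change. An evaluation must therefore compare states whose outcomes were on different paths. The data may also begin too late. In the study of opioid prescribing by \citet{antonelli}, nearly a quarter of the states had a medical marijuana law in the first year of the panel, so their outcomes without the law are never seen.

Difference-in-differences \citep{callaway} and synthetic controls \citep{abadie} rely on pre-treatment outcomes for the treated units. Debiased autoregressive models \citep{schell,griffin} instead subtract the policy effect from the lagged outcome and adjust for what remains. \citet{antonelli} gave these models a causal foundation by assuming that treatment is ignorable given the previous untreated potential outcome. Their main result, Proposition~1, states that the average treatment effect is then identified, provided that the effect is the same for all units and that the untreated outcomes follow a known parametric autoregression.\footnote{We refer throughout to the statements and numbering of the arXiv version.} Their Proposition~2 removes the parametric model when some period has no treated units. Otherwise they regard nonparametric identification as unavailable. Later work on dynamic untreated outcomes \citep{marx,ahn} uses different assumptions and starts from an untreated period. We know of no result that settles what this ignorability assumption identifies.

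Our first contribution removes both the parametric model and the untreated period. Let $p_t$ be the share of units treated at time $t$, and let $m_t$ be the regression of the outcome on its lag among untreated units. We show that identification under staggered adoption is governed by the monotonicity of $x\mapsto p_tx-p_{t-1}m_t(x)$. Our condition holds, for example, whenever $m_t$ has slope less than one in some period. We also prove a converse: for any increasing shares and Lipschitz regression functions that violate the condition, we construct two causal models with the same observed distribution and different effects. In the linear case both models satisfy every assumption of Proposition~1 of \citet{antonelli}, so our result corrects that proposition as well as extending it.

Our second contribution removes constant effects. The confounder can then no longer be reconstructed for previously treated units. With an untreated first period, however, its distribution can be, and this identifies the effect on the treated at all later times. The average treatment effect is in general only partially identified, and we give its sharp bounds.

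Section~\ref{sec:data} describes the data structure. Section~\ref{sec:methods} sets out the causal framework and treats constant effects. Section~\ref{sec:relax} allows effect heterogeneity and discusses estimation and other extensions. Section~\ref{sec:connections} relates the results to other identification strategies, and Section~\ref{sec:discussion} discusses their limitations. Proofs are in the appendices.

\section{Data structure}\label{sec:data}

We observe independent copies of $O=(A_t,Y_t)_{t=0}^T$, where $T\ge1$, $A_t\in\{0,1\}$ indicates that the policy is in force, and $Y_t$ is a real outcome. We omit the unit index when it is not needed. We write $P$ for the distribution of $O$, and say that adoption is \emph{staggered} if $A_0\le A_1\le\dots\le A_T$ almost surely. Three features of $P$ are central:
\begin{equation}\label{eq:D}
p_t=P(A_t=1),\qquad m_t(x)=\E[Y_t\mid Y_{t-1}=x,A_t=0],\qquad D_t(x)=p_t\,x-p_{t-1}\,m_t(x).
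\end{equation}
We allow $p_0>0$. A condition on $m_t$ or $D_t$ is required of some Borel version defined on all of $\R$. For measures, $\mu\asymp\mu'$ means that $C^{-1}\mu'\le\mu\le C\mu'$ for a finite constant $C$.

\section{Methods}\label{sec:methods}

We begin with the constant-effects framework of \citet{antonelli}, and turn to heterogeneous effects in Section~\ref{sec:relax}.

\subsection{Causal framework}

\subsubsection{Estimands}

Let $Y_t(\bar a)$ be the potential outcome under the treatment history $\bar a=(a_0,\dots,a_t)$. All potential outcomes are assumed integrable. Under Assumption~\ref{a:carry} below they reduce to $Y_t(0)$ and $Y_t(1)$. We abbreviate $X_t=Y_t(0)$ and $\Delta_t=Y_t(1)-Y_t(0)$, and consider
\[
\theta_t=\E[\Delta_t],\qquad \theta=\frac1T\sum_{t=1}^T\theta_t,\qquad \tau_t=\E[\Delta_t\mid A_t=1].
\]
A \emph{full-data law} is a joint distribution of the treatments and potential outcomes. The \emph{identified set} of a parameter is its range over all full-data laws that satisfy the stated assumptions and generate $P$. The parameter is \emph{identified} if this set is a single point.

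\subsubsection{Assumptions}

We keep the numbering of \citet{antonelli}. Assumptions that involve a lag are imposed for $t=1,\dots,T$.

\begin{assumption}[Consistency]\label{a:cons}
$Y_t=Y_t(A_0,\dots,A_t)$.
\end{assumption}

\begin{assumption}[No carryover effects]\label{a:carry}
$Y_t(\bar a)=Y_t(a_t)$ for all $\bar a$.
\end{assumption}

\noindent Together these give $Y_t=X_t+A_t\Delta_t$.

\begin{assumption}[Ignorability]\label{a:ign}
$Y_t(a)\perp A_t\mid X_{t-1}$ for $a=0,1$.
\end{assumption}

\noindent The confounder $X_{t-1}$ is unobserved when $A_{t-1}=1$. The assumption concerns the treated group as a whole, and says nothing separately about new and earlier adopters.

\begin{assumption}[Constant treatment effects]\label{a:const}
$\Delta_t=\theta$ for $t=0,\dots,T$.
\end{assumption}

\noindent This makes the confounder a function of the data and the unknown effect, $X_t=Y_t-\theta A_t$.

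\begin{assumption}[Positivity]\label{a:pos}
For some $\epsilon>0$, the propensity score $e_t(x)=P(A_t=1\mid X_{t-1}=x)$ satisfies $\epsilon<e_t(X_{t-1})<1-\epsilon$ almost surely.
\end{assumption}

\noindent The constant $\epsilon$ is not known. If the panel opens with several untreated periods, we label the last of them $t=0$.

\begin{assumption}[Known parametric model]\label{a:par}
$\E[X_t\mid X_{t-1}]=\alpha_t+\beta_t^\top\phi(X_{t-1})$ for a known function $\phi$, and $(1,A_t,\phi(X_{t-1}))$ has a nonsingular second moment matrix.
\end{assumption}

\noindent We state Assumption~\ref{a:par} for comparison. None of our propositions requires it.

\subsection{Identification}

\begin{proposition}\label{p:ident}
Under Assumptions~\ref{a:cons}--\ref{a:pos}, $\theta$ is identified if any one of the following holds for some $t\ge1$:
\begin{enumerate}
\item[(i)] $A_{t-1}\le A_t$ almost surely, and $D_t$ is strictly monotone;
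\item[(ii)] $t\ge2$, $A_{t-1}\le A_t$ almost surely, and $D_t$ is monotone and not constant;
\item[(iii)] $\E[(1-A_t)e^{sY_t}]$ is finite for all $s>0$, or for all $s<0$.
\end{enumerate}
Under (i), $\theta$ is the only solution $\vartheta$ of
\begin{equation}\label{eq:moment}
\E\big[A_t\{Y_t-\vartheta-m_t(Y_{t-1}-\vartheta A_{t-1})\}\big]=0.
\end{equation}
Under (iii), $\theta$ is the limit of $s^{-1}\log\{\E[A_te^{sY_t}]/\E[(1-A_t)e^{sY_t}]\}$ as $s\to\infty$ or $s\to-\infty$, respectively.
\end{proposition}

Equation \eqref{eq:moment} is a debiased autoregression in which the regression function is learned from untreated units alone. Condition (i) holds when all difference quotients of $m_t$ are less than $p_t/p_{t-1}$. This covers every contracting autoregression, and also unit roots if a positive share of units adopts at time $t$. If $p_0=0$, then $D_1(x)=p_1x$ and (i) is automatic, which recovers the identification in Proposition~2 of \citet{antonelli}. Condition (iii) allows policies to be repealed, and holds for every nonnegative outcome.

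The next result shows that these conditions cannot be improved.

\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item[(a)] Let $0<p_0<\dots<p_T<1$, let $m_1,\dots,m_T$ be Lipschitz functions, and let $0<\Lambda<\infty$. Define $D_t$ by \eqref{eq:D}. Suppose that $D_1$ is not strictly monotone, and that each of $D_2,\dots,D_T$ is either constant or not monotone. Then two full-data laws satisfying Assumptions~\ref{a:cons}--\ref{a:pos} have different values of $\theta$ and the same observed distribution. This distribution has staggered adoption, treated shares $p_t$, regression functions equal to the $m_t$ up to additive constants, and $\E[e^{\Lambda|Y_t|}]<\infty$ for all $t$.
\item[(b)] Let $T=1$. Fix any function $m$, and any distribution of $(A_0,A_1)$ under which all four values have positive probability. Then two full-data laws with this treatment distribution satisfy Assumptions~\ref{a:cons}--\ref{a:pos}, have different values of $\theta$, and have the same observed distribution. The first satisfies $\E[X_1\mid X_0]=m(X_0)$.
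\end{enumerate}
\end{proposition}

Part (a) shows that no fixed exponential moment can replace condition (iii). Part (b) shows that the shape of the regression function no longer guarantees identification once policies are both adopted and repealed. For staggered adoption, the two propositions give an exact criterion.

\begin{corollary}\label{c:iff}
Fix $0\le p_0<\dots<p_T<1$ and Lipschitz functions $m_1,\dots,m_T$. Under Assumptions~\ref{a:cons}--\ref{a:pos}, the following are equivalent:
\begin{enumerate}
\item[(1)] $\theta$ is identified in every staggered design with these treated shares and, up to period intercepts, these regression functions;
\item[(2)] $D_1$ is strictly monotone, or one of $D_2,\dots,D_T$ is monotone and not constant.
\end{enumerate}
\end{corollary}

\subsection{The linear model}\label{sec:linear}

If $m_t(x)=\alpha_t+\beta_tx$, the criterion is that $p_t\ne\beta_tp_{t-1}$ for some $t$. For such a $t$, equation \eqref{eq:moment} gives
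\[
\theta=\frac{\E[A_t(Y_t-\alpha_t-\beta_tY_{t-1})]}{p_t-\beta_tp_{t-1}}.
\]
If instead $\beta_t=p_t/p_{t-1}$ for all $t$, both laws in Proposition~\ref{p:sharp}(a) satisfy Assumption~\ref{a:par} with $\phi(x)=x$. The rank condition holds because $X_{t-1}$ is nondegenerate and, by positivity, does not determine $A_t$. Assumptions~\ref{a:cons}--\ref{a:par} alone therefore do not identify $\theta$.

A two-period case can be checked by hand. Let $P(Y_1=j)=2^{-|j|}/3$ for $j\in\Z$, let $A_1$ be an independent fair coin, and set
\[
Y_0=\one\{Y_1\ge1\},\qquad A_0=A_1\one\{Y_1=0\}.
\]
Here $p_0=1/6$, $p_1=1/2$ and $m_1(x)=3x-1$. One explanation of these data is $\theta=0$ with no confounding. Another is $\theta=-1$, so that $X_t=Y_t+A_t$. In that case $X_0=\one\{X_1\ge1\}$ and $P(A_1=1\mid X_0,X_1)=(1+X_0)/3$. All six assumptions hold under both explanations.

\section{Relaxing assumptions and extensions}\label{sec:relax}

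\subsection{Effect heterogeneity}\label{sec:het}

We now drop Assumption~\ref{a:const}. Throughout Section~\ref{sec:het}, adoption is staggered and only Assumptions~\ref{a:cons}, \ref{a:carry}, \ref{a:ign} and \ref{a:pos} are imposed. Let $K_t(x,\cdot)$ be the distribution of $Y_t$ given $Y_{t-1}=x$ and $A_t=0$. Define iterated regressions among the untreated by
\[
q_{t,t}(x)=x,\qquad q_{s-1,t}(x)=\E[q_{s,t}(Y_s)\mid Y_{s-1}=x,A_s=0],\quad s=t,\dots,1.
\]

\subsubsection{Effects on the treated}

\begin{proposition}\label{p:att}
\begin{enumerate}
\item[(a)] If $p_0=0$, the distribution of $(X_{t-1},X_t,A_t)$ is identified for every $t\ge1$, and
\[
\tau_t=\frac{\E[Y_t]-\E[q_{0,t}(Y_0)]}{p_t}.
\]
\item[(b)] If $p_0>0$, then
\[
\tau_t=\frac{\E[Y_t]-\E[(1-A_0)q_{0,t}(Y_0)]-p_0v_t}{p_t},\qquad v_t=\E[q_{0,t}(X_0)\mid A_0=1].
\]
Let $\mathcal C$ be the closed convex hull of the support of $(q_{0,t}(Y_0))_{t=1}^T$ given $A_0=0$. The identified set of $(v_1,\dots,v_T)$ is contained in $\mathcal C$ and contains its relative interior.
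\item[(c)] In either case, $\tau_t-\theta_t=\Cov\{\Delta_t,e_t(X_{t-1})\}/p_t$.
\end{enumerate}
\end{proposition}

With an untreated first period, heterogeneity of any size or form thus leaves $\tau_t$ identified. The formula in (a) also equals $\theta_t$ exactly when the individual effects are uncorrelated with the propensity score. In particular, heterogeneity independent of $X_{t-1}$ produces none of the measurement error bias studied in Proposition~3 of \citet{antonelli}. Part (b) measures the cost of having no untreated period. In the linear model, the identified interval for $\tau_t$ has length $(p_0/p_t)|\beta_1\cdots\beta_t|$ times the range of $Y_0$ among the initially untreated.

\subsubsection{The average treatment effect}

Suppose that $p_0=0$. By Proposition~\ref{p:att}(a), $e_t$ is identified, and we fix a version with values in $[\epsilon,1-\epsilon]$. Also identified is the class $\mathcal L$ of tuples $(\ell_1,\dots,\ell_T)$ of bounded Borel functions on $\R^2$ that satisfy $\E[A_t\ell_t(X_{t-1},X_t)]=0$ for all $t$. Let $\mathcal X(O)$ be the set of paths $x\in\R^{T+1}$ with $x_t=Y_t$ whenever $A_t=0$. For $\sigma=\pm1$, define\footnote{The supremum of a Borel function over a section of a Borel set is universally measurable. The expectation is finite because the $\ell_t$ and $1/e_t$ are bounded.}
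\begin{equation}\label{eq:dual}
U(\sigma)=\inf_{\ell\in\mathcal L}\E\left[\sup_{x\in\mathcal X(O)}\sum_{t=1}^TA_t\left\{\frac{\sigma Y_t}{e_t(x_{t-1})}-\ell_t(x_{t-1},x_t)\right\}\right],
\qquad \Psi=\sum_{t=1}^T\E[q_{0,t}(Y_0)].
\end{equation}
Finally, let $(\xi_t)$ be the Markov chain with $\xi_0$ distributed as $Y_0$ and transition kernels $K_t$. We do not assume that $(X_t)$ itself is Markov.

\begin{proposition}\label{p:ate}
Suppose that $p_0=0$.
\begin{enumerate}
\item[(a)] The identified set of $\theta$ is the closed interval
\[
\left[\frac{-U(-1)-\Psi}{T},\ \frac{U(1)-\Psi}{T}\right].
\]
\item[(b)] Suppose that $T\ge2$ and that, almost surely, the distribution of $(Y_2,\dots,Y_T)$ given $Y_0$ and $A_1=1$ is not concentrated on an affine hyperplane. Then $\theta$ is identified if and only if $e_t(\xi_{t-1})$ is almost surely a function of $\xi_0$ for every $t$.
\end{enumerate}
\end{proposition}

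Every choice of $\ell$ in \eqref{eq:dual} yields a valid bound, and the inner supremum is a dynamic program in one state variable. Part (b) says that, for nondegenerate outcomes, $\theta$ is identified only when all confounding is determined at baseline. If the kernels $K_t$ have strictly positive densities, this requires $e_2,\dots,e_T$ to be constant. Assumption~\ref{a:const} can therefore be dropped for the effect on the treated, but not in general for the average treatment effect.

\subsubsection{Estimation}

Suppose that $p_0=0$ and fix $t$. Write $q_s=q_{s,t}$ and $w_s=1/(1-e_s)$, and define
\[
\varphi(O;q,w)=q_0(Y_0)+\sum_{s=1}^t(1-A_s)\,w_s(Y_{s-1})\{q_s(Y_s)-q_{s-1}(Y_{s-1})\}.
\]
Split $n$ units into a fixed number of folds of comparable size. Let $\hat\varphi_i=\varphi(O_i;\hat q,\hat w)$, where $\hat q_t(x)=x$ and the other functions are estimated outside the fold containing unit $i$. Set
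\[
\hat\tau_t=\frac{\sum_{i=1}^n(Y_{it}-\hat\varphi_i)}{\sum_{i=1}^nA_{it}}.
\]
Let $r_q$ and $r_w$ be the largest, over $s$ and folds, of the $L^2$ errors of $\hat q_s(X_s)$ and of $\hat w_s(X_{s-1})$, respectively.

\begin{proposition}\label{p:est}
Suppose that the outcomes have finite variance and that the $\hat w_s$ are uniformly bounded. If $r_q+r_w=o_P(1)$ and $r_qr_w=o_P(n^{-1/2})$, then $\sqrt n(\hat\tau_t-\tau_t)$ is asymptotically normal with mean zero and variance
\[
\Var\{Y_t-\varphi(O;q,w)-\tau_tA_t\}/p_t^2.
\]
This variance is the semiparametric efficiency bound in the model of Section~\ref{sec:het}.
\end{proposition}

The proof also shows double robustness: $\varphi$ has mean $\E[X_t]$ if either all the regressions or all the weights are correct.

\subsection{Carryover effects and multiple policies}

The formulas for $\tau_t$ use only that $Y_t=X_t$ when $A_t=0$, ignorability for $a=0$, and positivity. They therefore hold with arbitrary carryover effects, on setting $X_t=Y_t(\bar0)$ and $\tau_t=\E[Y_t-Y_t(\bar0)\mid A_t=1]$. With several staggered policies, we may let $A_t$ indicate that at least one is in force. Then $\tau_t$ is the combined effect of the policies actually adopted.

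\subsection{A stronger ignorability assumption}\label{sec:joint}

Our negative results exploit the fact that Assumption~\ref{a:ign} lets earlier adoption predict current shocks. The following assumption, in the spirit of the causal diagram in Section~5.2 of \citet{antonelli}, excludes this.

\begin{assumption}[Joint ignorability]\label{a:joint}
For $a=0,1$, we have $Y_t(a)\perp(A_{t-1},A_t)\mid X_{t-1}$, and $P(A_{t-1}=0,A_t=a\mid X_{t-1})>0$ almost surely.
\end{assumption}

Adding this assumption restores the least squares characterization of $\theta$ in their Proposition~1, given finite variances. Indeed, Assumptions~\ref{a:cons}--\ref{a:joint} imply
\[
\E[Y_t\mid Y_{t-1},A_{t-1},A_t]=\theta A_t+\alpha_t+\beta_t^\top\phi(Y_{t-1}-\theta A_{t-1}).
\]
Any least squares solution, with effect $\theta'$, has these fitted values. Hence $(\theta'-\theta)A_t$ is a function of $(Y_{t-1},A_{t-1})$, and the second part of Assumption~\ref{a:joint} forces $\theta'=\theta$.

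Joint ignorability also gives identification under arbitrary heterogeneity and any treatment pattern. Let $K_t^a(x,\cdot)$ be the distribution of $Y_t$ given $Y_{t-1}=x$, $A_{t-1}=0$ and $A_t=a$.

\begin{proposition}\label{p:joint}
Under Assumptions~\ref{a:cons}, \ref{a:carry} and \ref{a:joint}, every $\theta_t$ is identified if $p_0=0$. The same holds for $p_0>0$ if, for $a=0,1$, the map $\mu\mapsto\int K_1^a(x,\cdot)\,\mu(dx)$ is injective on the finite measures that are absolutely continuous with respect to the distribution of $Y_0$ given $A_0=0$.
\end{proposition}

\section{Connections to existing identification strategies}\label{sec:connections}

\subsection{Dynamic panel models}

\citet{marx} allow heterogeneous effects and unit fixed effects when the untreated outcomes follow a linear autoregression, under a mean independence restriction on the effects. \citet{ahn} identify effects on the treated for discrete outcomes by conditioning on observed pre-treatment histories, possibly within latent types. Both allow forms of latent confounding that we do not, and both start from an untreated period. We condition on a partly unobserved lag, impose no functional form, and in Corollary~\ref{c:iff} allow units to be treated from the outset.

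\subsection{The sequential g-formula and missing data}

The iterated regression in Proposition~\ref{p:att}(a) has the form of the g-formula of \citet{robins}, and resembles the sequential factorizations of \citet{mohan} for missing data. Our point is that it holds under Assumption~\ref{a:ign}, which does not imply sequential ignorability. The function $\varphi$ has the form of the estimating function of \citet{kallus} for Markov decision processes, and we use the cross-fitting of \citet{dml}. Proposition~\ref{p:joint} combines the g-formula with the completeness argument of \citet{yang} for confounders missing not at random.

\subsection{Sensitivity analysis and data combination}

Condition (iii) of Proposition~\ref{p:ident} rests on an idea from the theory of design sensitivity: bounded confounding cannot imitate a shift of a light-tailed distribution \citep{rosenbaum,howard}. Sharp bounds from rearrangement inequalities were developed for combined data by \citet{fan}. The closest result to Proposition~\ref{p:ate}(a) is that of \citet{kawato}, who couples an outcome with an inverse selection probability in a two-sample design. In our problem the couplings of different periods are linked through the counterfactual path, which leads to a multi-marginal problem.

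\section{Discussion}\label{sec:discussion}

Debiased autoregression can be justified without a parametric model or an untreated period. Under staggered adoption, what matters is how the persistence of the outcome compares with the growth of the treated share. When an untreated period is available, constant effects are also unnecessary for the effect on the treated.

Several limitations remain. The necessity in Corollary~\ref{c:iff} concerns the class of distributions with given shares and regression functions, and particular members of that class may still identify $\theta$. Periods with no new adopters are covered by Proposition~\ref{p:ident}, but by the converse only when $D_t$ is constant in those periods (Remark~\ref{r:ties}). Condition (iii) relies on extreme outcomes and is not proposed as a basis for estimation. Finally, Proposition~\ref{p:est} is a large-sample result. With about fifty states, a parametric model may still be worthwhile for its lower variance.

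\appendix

\section{Proofs for constant effects}

\begin{proof}[Proof of Proposition~\ref{p:ident}]
Ignorability gives $P(A_t=1\mid X_{t-1},X_t)=e_t(X_{t-1})$. By positivity, for $t\ge1$,
\begin{equation}\label{eq:overlap}
P(X_t\in\cdot\,,A_t=1)\asymp P(X_t\in\cdot\,,A_t=0)=P(Y_t\in\cdot\,,A_t=0).
\end{equation}
Under (iii), $\E[A_te^{sY_t}]=e^{s\theta}\E[A_te^{sX_t}]$. By \eqref{eq:overlap}, the ratio of $\E[A_te^{sX_t}]$ to $\E[(1-A_t)e^{sY_t}]$ lies between two positive constants that do not depend on $s$. Taking logarithms and dividing by $s$ gives the limit.

Now suppose that $A_{t-1}\le A_t$. On $\{A_t=0\}$ we have $(X_{t-1},X_t)=(Y_{t-1},Y_t)$. Ignorability and positivity then give $\E[X_t\mid X_{t-1},A_t]=m_t(X_{t-1})$ almost surely, for any version of $m_t$. So the effect under any full-data law that generates $P$ and satisfies the assumptions solves \eqref{eq:moment}.

Let $\theta-\delta$ be another solution. Subtracting the two equations gives
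\[
\delta p_t=\E[A_{t-1}\{m_t(X_{t-1}+\delta)-m_t(X_{t-1})\}].
\]
If $p_{t-1}=0$, then $\delta=0$. Otherwise the display says that
\[
\E[D_t(X_{t-1}+\delta)-D_t(X_{t-1})\mid A_{t-1}=1]=0.
\]
When $D_t$ is monotone the integrand has one sign. Hence $S=\{x:D_t(x+\delta)=D_t(x)\}$ has probability one under the distribution $H$ of $X_{t-1}$ given $A_{t-1}=1$. Under (i), this forces $\delta=0$.

Under (ii), suppose that $\theta-\delta$ is the effect under a second full-data law. Apply \eqref{eq:overlap} at time $t-1\ge1$ to both laws. It follows that $H$ and its translate by $\delta$ have the same null sets. Thus $H(S-k\delta)=1$ for every $k\in\Z$, and $D_t$ is constant on some set $x+\delta\Z$. If $\delta\ne0$, monotonicity makes $D_t$ constant on $\R$, a contradiction.
\end{proof}

For the converse we construct the two laws one period at a time. For $\eta>0$ and real $y$, put
\[
g_\eta(y)=\frac{1-e^{-\eta}}{1+e^{-\eta}}\,e^{-\eta|y|}.
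\]
On $\Z$ this is a probability mass function with mean zero. Let $\mathcal G(\eta)$ be the set of probability mass functions $h$ on $\Z$ with $g_\eta/2\le h\le2g_\eta$. In the next lemma, which describes the treated group in one period, $B$ marks the earlier adopters.

\begin{lemma}\label{l:step}
For $u\in(0,1)$ and $L,\eta>0$ there is $\eta'=\eta'(u,L,\eta)>0$ with the following property. Let $h\in\mathcal G(\eta)$, and let $M:\Z\to\R$ be $L$-Lipschitz with $M(0)=0$ and
\begin{equation}\label{eq:balance}
u\sum_jh(j)\{M(j+1)-M(j)\}=1.
\end{equation}
Then there are a transition matrix $K$ on $\Z$, whose $j$th row has mean $M(j)$, and a random vector $(B,N,N^+)\in\{0,1\}\times\Z^2$ such that:
\begin{enumerate}
\item[(a)] $B$ and $N$ are independent, with $P(B=1)=u$ and $N\sim h$;
\item[(b)] $K$ is the conditional distribution of $N^+$ given $N$, and also of $N^++1$ given $N+B$;
\item[(c)] the distribution of $N^+$ belongs to $\mathcal G(\eta')$.
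\end{enumerate}
\end{lemma}

\begin{proof}
We first solve the required linear equations with signed functions, and then smooth the solution to make it positive. All constants depend only on $(u,L,\eta)$.

\emph{Step 1: notation.} Put $\tilde h(j)=(1-u)h(j)+uh(j-1)$ and $J=\lceil\eta^{-1}\log8\rceil$. We have $h(0)\ge g_\eta(0)/2$ and $h(J)\le g_\eta(0)/4$. So some $j_*\in\{1,\dots,J\}$ satisfies
\[
\tilde h(j_*)-h(j_*)=u\{h(j_*-1)-h(j_*)\}\ge c,\qquad c=\frac{u\,g_\eta(0)}{4J}.
\]
Thus $\tilde h(j_*)\ge c$ and $r=h(j_*)/\tilde h(j_*)\le1-c$. Choose $a>0$ with $aL\le\eta/2$ and $(1-c)e^a<1$. For $f:\Z\to\R$ define
\[
\|f\|_j=\sum_y|f(y)|\,e^{a|y-M(j)|}.
\]
Then $\|f\|_j\le e^{\eta|i-j|/2}\|f\|_i$, and translating $f$ by $n$ multiplies each norm by at most $e^{a|n|}$.

\emph{Step 2: a signed solution.} For $j\ne j_*$, let $k_j$ be the probability mass function on $\{\lfloor M(j)\rfloor,\lfloor M(j)\rfloor+1\}$ with mean $M(j)$, and put
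\begin{equation}\label{eq:R}
R_j(y)=h(j)k_j(y)-\tilde h(j)k_j(y+1).
\end{equation}
For these $j$,
\begin{equation}\label{eq:norms}
\|k_j\|_j\le C,\qquad \|R_j\|_j\le Ce^{-\eta|j|}.
\end{equation}
For the remaining index, define
\[
R_{j_*}=-\sum_{j\ne j_*}R_j,\qquad k_{j_*}(y)=-\frac1{\tilde h(j_*)}\sum_{n\ge0}r^nR_{j_*}(y-1-n).
\]
Then $\|R_{j_*}\|_{j_*}\le C\sum_je^{-\eta|j|+\eta|j-j_*|/2}$, which is bounded because $j_*\le J$. Since $re^a\le(1-c)e^a<1$, the norm $\|k_{j_*}\|_{j_*}$ is bounded too. So \eqref{eq:norms} holds for all $j$ after enlarging $C$. Substitution shows that \eqref{eq:R} also holds for $j=j_*$.

By construction $\sum_jR_j=0$, and $\sum_j\|R_j\|_0<\infty$ justifies the interchanges of sums that follow. Summing $\sum_jR_j(y)=0$ over $y$ gives
\[
\sum_j\{h(j)-\tilde h(j)\}\sum_yk_j(y)=0.
\]
The coefficients $h(j)-\tilde h(j)$ sum to zero and the one at $j_*$ is nonzero, so $\sum_yk_{j_*}(y)=1$. Multiplying by $y$ before summing now gives
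\[
\sum_j\{h(j)-\tilde h(j)\}\sum_yy\,k_j(y)=-1.
\]
By \eqref{eq:balance}, $\sum_j\{h(j)-\tilde h(j)\}M(j)=-1$ as well. Hence $\sum_yy\,k_{j_*}(y)=M(j_*)$.

Define $f_j=\sum_{i\le j}R_i=-\sum_{i>j}R_i$. Telescoping gives $\sum_yf_j(y)=uh(j)$. Use the first expression for $j\le0$ and the second for $j>0$. In both cases $|i|=|j|+|i-j|$ for every index in the sum, so
\begin{equation}\label{eq:fnorm}
\|f_j\|_j\le Ce^{-\eta|j|}\sum_{n\ge0}e^{-\eta n/2}\le C'h(j).
\end{equation}
By \eqref{eq:norms} we also have $\|\sum_jh(j)k_j\|_0\le C'$.

\emph{Step 3: smoothing.} For $0<\eta'\le a$, any $f$ with $\|f\|_j<\infty$, and any $y\in\Z$,
\[
\left|\frac{(f*g_{\eta'})(y)}{g_{\eta'}(y-M(j))}-\sum_zf(z)\right|
\le\sum_z|f(z)|\big(e^{\eta'|z-M(j)|}-1\big)\le\frac{\eta'}a\|f\|_j,
\]
where the last step uses convexity of the exponential. Put $K(j,\cdot)=k_j*g_{\eta'}$ and $F_j=f_j*g_{\eta'}$. By the bounds of Step 2, uniformly in $j$ and $y$,
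\begin{gather*}
\frac{K(j,y)}{g_{\eta'}(y-M(j))}=1+O(\eta'),\qquad
\frac{F_j(y)}{h(j)\,g_{\eta'}(y-M(j))}=u+O(\eta'),\\
\frac{\sum_jh(j)K(j,y)}{g_{\eta'}(y)}=1+O(\eta').
\end{gather*}
Choose $\eta'$ so small that $0\le F_j(y)\le h(j)K(j,y)$ and the last ratio lies in $[1/2,2]$. Convolution with $g_{\eta'}$ preserves total masses and first moments, so $K$ is a transition matrix with row means $M(j)$. Set
\[
P(B=1,N=j,N^+=y)=F_j(y),\qquad P(B=0,N=j,N^+=y)=h(j)K(j,y)-F_j(y).
\]
Properties (a) and (c) and the first half of (b) follow at once. Finally, $F_j-F_{j-1}=R_j*g_{\eta'}$, so \eqref{eq:R} gives
\[
P(N+B=j,N^+=y)=h(j)K(j,y)-F_j(y)+F_{j-1}(y)=\tilde h(j)K(j,y+1).
\]
This is the second half of (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(a)]
We construct $Y_t=b_t+\delta N_t$, with $N_t$ integer-valued, $b_t$ constant and $\delta>0$ small. In the first full-data law, $\theta=0$ and $X_t=Y_t$. In the second, $\theta=-\delta$ and $X_t=b_t+\delta N_t'$, where $N_t'=N_t+A_t$. Both generate the same observed data. It remains to arrange ignorability, positivity and the stated features of $P$.

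Let $L>0$ be a common Lipschitz constant of the $m_t$. Define $\eta_1$ by $e^{-\eta_1}=r=(p_1-p_0)/(p_1+p_0)$. For $t\ge2$, let $\eta_t=\eta'(p_{t-1}/p_t,L,\eta_{t-1})$ as in Lemma~\ref{l:step}. Put $\Gamma=2\max_t\sum_j|j|g_{\eta_t}(j)$. None of these numbers depends on $\delta$. We maintain the following property for $t\ge1$: $N_t$ is independent of $A_t$, and its distribution $h_t$ lies in $\mathcal G(\eta_t)$.

\emph{The first period.} Since $D_1$ is continuous and not strictly monotone, $D_1(x)=D_1(x+d)$ for some $x$ and $d>0$. Take $\delta=d/n$ for a large integer $n$. The $n$ successive increments of $D_1$ from $x$ to $x+d$ sum to zero. By continuity there is $b_0$ with $D_1(b_0+\delta)=D_1(b_0)$, that is, $m_1(b_0+\delta)-m_1(b_0)=\delta p_1/p_0$.

Let $N_1\sim g_{\eta_1}$ and $A_1\sim\mathrm{Bernoulli}(p_1)$ be independent, and set
\[
N_0=\one\{N_1\ge1\},\qquad A_0=A_1\one\{N_1=0\}.
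\]
Then $P(A_0=1)=p_1(1-r)/(1+r)=p_0$. Also
\[
\E[N_1\mid N_0=1]-\E[N_1\mid N_0=0]=\frac1{1-r}+\frac r{1-r}=\frac{p_1}{p_0},
\]
so the regression function is $m_1$ plus a constant, whatever the value of $b_1$. As $A_1$ is independent of $(N_0,N_1)$, the first law satisfies ignorability and positivity at $t=1$. For the second law, $N_0'=\one\{N_1'\ge1\}$. The ratio $P(N_1'=j\mid A_1=1)/P(N_1'=j\mid A_1=0)$ equals $1/r$ for $j\ge1$ and $r$ for $j\le0$. Hence $P(A_1=1\mid N_0',N_1')$ depends only on $N_0'$ and takes two values in $(0,1)$, as required.

\emph{Choice of $b_{t-1}$ for $t\ge2$.} Given $h_{t-1}$, put $\bar D(b)=\sum_jh_{t-1}(j)D_t(b+\delta j)$. We claim that some $b_{t-1}$ satisfies
\begin{equation}\label{eq:b}
\bar D(b_{t-1}+\delta)=\bar D(b_{t-1}),
\end{equation}
provided that $\delta$ is below a threshold depending only on $D_t$ and $\Gamma$. This is clear if $D_t$ is constant. Otherwise $D_t$ is not monotone. Let $L'$ be its Lipschitz constant, so that $\bar D$ is continuous and $|\bar D-D_t|\le L'\Gamma\delta$.

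If \eqref{eq:b} has no solution, $\bar D(b+\delta)-\bar D(b)$ has one sign for all $b$, say positive. For any $x<x'$, comparing $\bar D$ at $x$ and at $x+\delta\lceil(x'-x)/\delta\rceil$ gives
\[
D_t(x')\ge D_t(x)-L'(2\Gamma+1)\delta.
\]
Fix $x<x'$ with $D_t(x')<D_t(x)$. The display then fails for small $\delta$. The negative sign is excluded in the same way, using a pair on which $D_t$ increases. This proves the claim. The thresholds do not depend on the construction, so we may choose $\delta$ below all of them at the outset.

\emph{Period $t\ge2$.} Put $M(j)=\{m_t(b_{t-1}+\delta j)-m_t(b_{t-1})\}/\delta$. Then $M$ is $L$-Lipschitz and $M(0)=0$. Equation \eqref{eq:b} is exactly \eqref{eq:balance} with $h=h_{t-1}$ and $u=p_{t-1}/p_t$. Take $K$ and $(B,N,N^+)$ from Lemma~\ref{l:step}, and define the distribution of $(A_{t-1},N_{t-1},A_t,N_t)$ as follows.
\begin{itemize}
\item With probability $p_t$, set $A_t=1$ and draw $(A_{t-1},N_{t-1},N_t)$ as $(B,N,N^+)$.
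\item Otherwise set $A_{t-1}=A_t=0$, and draw $N_{t-1}\sim h_{t-1}$ and $N_t\sim K(N_{t-1},\cdot)$.
\end{itemize}
By part (a) of the lemma, $A_{t-1}\sim\mathrm{Bernoulli}(p_{t-1})$ and $N_{t-1}\sim h_{t-1}$ are independent. This agrees with the previous period, so the two-period distributions can be joined into one Markov chain $(A_t,N_t)_{t=0}^T$, in which adoption is staggered.

By construction $A_t$ is independent of $(N_{t-1},N_t)$. This gives ignorability and positivity for the first law and, with part (c), maintains the induction. The regression function is $b_t+\delta M(N_{t-1})$, which is $m_t(Y_{t-1})$ plus a constant.

For the second law, $N_t'$ given $N_{t-1}'$ has distribution $K$ both when $A_t=0$ and, by part (b), when $A_t=1$. This is ignorability. The mass function of $N_{t-1}'$ is $h$ given $A_t=0$, and $(1-u)h+uh(\cdot-1)$ given $A_t=1$. The ratio of the second to the first lies in $[1-u,4e^{\eta_{t-1}}]$, which is positivity.

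Finally, set $b_T=0$. Since $h_t\le2g_{\eta_t}$ and $N_0$ is bounded, $\E[e^{\Lambda|Y_t|}]<\infty$ for all $t$ once $\delta<\min_t\eta_t/\Lambda$.
\end{proof}

\begin{remark}\label{r:ties}
The construction also allows periods with $p_t=p_{t-1}$ in which $D_t$ is constant. For $t\ge2$, set $(A_t,N_t)=(A_{t-1},N_{t-1})$ and $\eta_t=\eta_{t-1}$. For $t=1$, set $\eta_1=1$ and take $N_0=N_1\sim g_1$ independent of $A_0=A_1$. Ignorability is then trivial under both laws, and positivity holds because $h(j-1)/h(j)$ is bounded away from zero and infinity for $h\in\mathcal G(\eta)$. The linear criterion of Section~\ref{sec:linear} is therefore exact for all nondecreasing shares.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(b)]
Let $u_a=P(A_0=1\mid A_1=a)\in(0,1)$, and choose $c_a\in(0,1-u_a)$ with $c_0\ne c_1$. Let $g(y)=(\eta/2)e^{-\eta|y|}$ and $k_j(y)=g(y-m(j))$ for $j=0,1$. Define $\tilde k_0,\tilde k_1$ by the nonsingular linear system
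\begin{equation}\label{eq:system}
c_a\tilde k_0(y)+(1-c_a)\tilde k_1(y)=(c_a+u_a)k_0(y-a)+(1-c_a-u_a)k_1(y-a),\qquad a=0,1.
\end{equation}
Given $A_1=a$, let a unit be of one of three types:
\[
\begin{array}{ccccl}
\text{type}&\text{probability}&A_0&Y_0&\text{density of }Y_1\\ \hline
1&c_a&0&0&\tilde k_0(y+a)\\
2&u_a&1&0&\{(c_a+u_a)k_0(y)-c_a\tilde k_0(y+a)\}/u_a\\
3&1-c_a-u_a&0&1&k_1(y)
\end{array}
\]
Each function in the last column is a finite linear combination of translates of $g$. The coefficients sum to one, and neither they nor the shifts depend on $\eta$. For each $z$, $g(y+z)/g(y)\to1$ uniformly in $y$ as $\eta\to0$. So all these functions are probability densities for small $\eta$.

Take first $\theta=0$. Then $X_0=0$ for types 1 and 2, and $X_0=1$ for type 3. The density of $X_1$ given $X_0=j$ and $A_1=a$ is $k_j$, which has mean $m(j)$. Take next $\theta=-1$, so that $X_t=Y_t+A_t$. Then $X_0=0$ for type 1, and $X_0=1$ for types 2 and 3. By \eqref{eq:system}, the density of $X_1$ given $X_0=j$ and $A_1=a$ is $\tilde k_j$. Ignorability holds in both cases. So does positivity, because all four values of $(X_0,A_1)$ have positive probability.
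\end{proof}

\section{Proofs for heterogeneous effects}

For a measure $\mu$ and a kernel $K$, let $\mu\otimes K$ be the measure $\mu(dx)K(x,dy)$, and let $\mu K$ be its second marginal. We also write $Kf(x)=\int f(y)K(x,dy)$. Let $P$ have staggered adoption, integrable outcomes and $p_T<1$. Define
\[
\kappa_t=P(Y_{t-1}\in\cdot\,,A_t=0),\qquad \omega_t=P(Y_{t-1}\in\cdot\,,A_{t-1}=0,A_t=1).
\]
For a measure $\lambda$ of total mass $p_0$, put
\begin{equation}\label{eq:nu}
\nu_1=\lambda+\omega_1,\qquad \nu_{t+1}=\nu_tK_t+\omega_{t+1}.
\end{equation}
Call $\lambda$ \emph{admissible} if $\nu_t\asymp\kappa_t$ for $t=1,\dots,T$. A \emph{completion} of $P$ is a distribution $Q$ of $(O,X_0,\dots,X_T)$ under which $O\sim P$ and $X_t=Y_t$ whenever $A_t=0$.

\begin{lemma}\label{l:structure}
A completion $Q$ arises from a full-data law satisfying Assumptions~\ref{a:cons}, \ref{a:carry}, \ref{a:ign} and \ref{a:pos} if and only if $\lambda=Q(X_0\in\cdot\,,A_0=1)$ is admissible and
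\begin{equation}\label{eq:pair}
Q\{(X_{t-1},X_t)\in\cdot\,,A_t=1\}=\nu_t\otimes K_t,\qquad t=1,\dots,T.
\end{equation}
Every admissible $\lambda$ arises in this way. Under any such law, $X_{t-1}$ has distribution $\pi_{t-1}=\nu_t+\kappa_t$, the pair $(X_{t-1},X_t)$ has distribution $\pi_{t-1}\otimes K_t$, the propensity score is $e_t=d\nu_t/d\pi_{t-1}$, and
\begin{equation}\label{eq:means}
\E[X_t]=\E[q_{0,t}(X_0)],\qquad \E[Y_t(1)]=\E[A_tY_t/e_t(X_{t-1})].
\end{equation}
\end{lemma}

\begin{proof}
Because adoption is staggered, every completion satisfies
\begin{equation}\label{eq:pair0}
Q\{(X_{t-1},X_t)\in\cdot\,,A_t=0\}=\kappa_t\otimes K_t.
\end{equation}
Suppose that the assumptions hold, and let $\nu_t'=Q(X_{t-1}\in\cdot\,,A_t=1)$. Positivity says that $\nu_t'\asymp\kappa_t$. Ignorability and \eqref{eq:pair0} then give \eqref{eq:pair} with $\nu_t'$ in place of $\nu_t$. Splitting the treated into earlier and new adopters shows that $(\nu_t')$ obeys \eqref{eq:nu}. Hence $\nu_t'=\nu_t$.

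Conversely, \eqref{eq:pair}, \eqref{eq:pair0} and admissibility give positivity, ignorability for $a=0$, and integrability of each $X_t$. Set $Y_0(1)=Y_0$. For $t\ge1$, set $Y_t(1)=Y_t$ on $\{A_t=1\}$. On $\{A_t=0\}$, draw $Y_t(1)$ from the conditional distribution of $Y_t$ given $X_{t-1}$ and $A_t=1$. This gives ignorability for $a=1$, and $Y_t(1)$ is integrable by positivity.

Given an admissible $\lambda$, first draw $O\sim P$. If $A_0=1$, draw $X_0\sim\lambda/p_0$. Then, for $t=1,\dots,T$ in turn, draw $X_t\sim K_t(X_{t-1},\cdot)$ if $A_t=1$. Use independent randomness for each draw, and put $X_t=Y_t$ whenever $A_t=0$. By induction, \eqref{eq:pair} holds. We call this the \emph{Markov completion}.

The formulas for $\pi_{t-1}$, the pair distribution and $e_t$ follow from \eqref{eq:pair} and \eqref{eq:pair0}. Thus $X_t$ has distribution $\pi_0K_1\cdots K_t$, which gives the first part of \eqref{eq:means}. The second is inverse probability weighting under Assumption~\ref{a:ign}.
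\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:att}]
We have $p_t\tau_t=\E[Y_t]-\E[X_t]$, so both formulas for $\tau_t$ follow from \eqref{eq:means}. If $p_0=0$, then $\lambda=0$, and \eqref{eq:pair} and \eqref{eq:pair0} complete the proof of (a).

For (b), write $\mathbf q=(q_{0,1},\dots,q_{0,T})$, and let $\rho$ be the distribution of $Y_0$ given $A_0=0$. By Lemma~\ref{l:structure}, the identified set of $v$ consists of the vectors $p_0^{-1}\int\mathbf q\,d\lambda$ with $\lambda$ admissible. Every admissible $\lambda$ is absolutely continuous with respect to $\rho$, so these vectors lie in $\mathcal C$.

Let $\nu_t^*$ be the measures \eqref{eq:nu} of the true law. Since $(1-p_0)\rho=\kappa_1+\omega_1$ and $\omega_1\le\nu_1^*\asymp\kappa_1$, we have $\rho\asymp\kappa_1$. If $\lambda\asymp\rho$ has mass $p_0$, then $\nu_1\asymp\nu_1^*$. Induction in \eqref{eq:nu} gives $\nu_t\asymp\nu_t^*$ for all $t$, so $\lambda$ is admissible.

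The identified set therefore contains the convex set $\mathcal V$ of means of $\mathbf q$ under probability measures $\mu\asymp\rho$. Let $S$ be a small ball around a point in the support of $\mathbf q$ under $\rho$. The measure $(1-\gamma)\rho(\cdot\mid\mathbf q\in S)+\gamma\rho$ is of this kind, and for small $\gamma>0$ its mean of $\mathbf q$ is close to that point. Hence $\mathcal V$ has closure $\mathcal C$. A convex subset of $\R^T$ contains the relative interior of its closure, which proves (b).

For (c), ignorability gives $\E[\Delta_t\mid X_{t-1},A_t]=\E[\Delta_t\mid X_{t-1}]$. Thus $p_t\tau_t=\E[e_t(X_{t-1})\Delta_t]$, while $p_t=\E[e_t(X_{t-1})]$.
\end{proof}

The next proof uses the multi-marginal Kantorovich duality theorem \citep{kellerer} in the following form. Let $\mu_0,\dots,\mu_T$ be Borel probability measures on Polish spaces $E_0,\dots,E_T$, and let $c:\prod_jE_j\to[0,\infty]$ be lower semicontinuous. Then the minimum of the expected cost over couplings of the $\mu_j$ is attained. It equals the supremum of $\sum_j\int f_j\,d\mu_j$ over bounded Borel functions with $\sum_jf_j(z_j)\le c(z)$ for all $z$.

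\begin{proof}[Proof of Proposition~\ref{p:ate}(a)]
Let $\mathcal Q$ be the set of completions satisfying \eqref{eq:pair} with $\lambda=0$. It is convex and nonempty. By Lemma~\ref{l:structure}, the identified set of $T\theta+\Psi$ is the image of $\mathcal Q$ under the linear map
\[
\Phi(Q)=\sum_{t=1}^T\E_Q[A_tY_t/e_t(X_{t-1})].
\]
It suffices to show that $\sigma\Phi$ attains a maximum over $\mathcal Q$ equal to $U(\sigma)$. For $Q\in\mathcal Q$, the path $(X_t)$ lies in $\mathcal X(O)$ and the terms $A_t\ell_t$ have mean zero. Hence $\sigma\Phi(Q)\le U(\sigma)$.

For the reverse inequality, let $E_0$ be the space of observed paths $o=(a_t,y_t)_{t=0}^T$ with $0=a_0\le\dots\le a_T$, and let $\mu_0=P$. For $t\ge1$, let $E_t=(\R^2\times[1,1/\epsilon])\cup\{\partial\}$, where $\partial$ is an isolated point. Let $\mu_t$ have mass $1-p_t$ at $\partial$, and elsewhere be the image of $\nu_t\otimes K_t$ under $(x,x')\mapsto(x,x',1/e_t(x))$. Let $F$ be the closed set of points $(o,z_1,\dots,z_T)$ such that, for each $t\ge1$:
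\begin{itemize}
\item if $a_t=0$, then $z_t=\partial$;
\item if $a_t=1$, then $z_t=(x_t^-,x_t^+,\zeta_t)$, where $x_t^-=y_{t-1}$ if $a_{t-1}=0$, and $x_t^-=x_{t-1}^+$ if $a_{t-1}=1$.
\end{itemize}
Put $G(o)=\epsilon^{-1}\sum_{t\ge1}|y_t|$. Define $c=G(o)-\sigma\sum_{t:a_t=1}y_t\zeta_t$ on $F$, and $c=\infty$ elsewhere. This cost is nonnegative and lower semicontinuous.

Each $Q\in\mathcal Q$ defines a coupling concentrated on $F$. Conversely, such a coupling defines an element of $\mathcal Q$ on setting $X_t=x_t^+$ when $a_t=1$, and then $\zeta_t=1/e_t(X_{t-1})$ almost surely on $\{a_t=1\}$. So $U^*=\max_{\mathcal Q}\sigma\Phi$ is attained, and the minimum cost is $\E[G(O)]-U^*$.

Given $\gamma>0$, duality provides bounded $f_j$ with $\sum_jf_j\le c$ and $\sum_j\int f_j\,d\mu_j\ge\E[G(O)]-U^*-\gamma$. By moving constants from $f_t$ to $f_0$, we may assume that $f_t$ integrates to zero over $E_t\setminus\{\partial\}$ for $t\ge1$. Then $\ell_t(x,x')=-f_t(x,x',1/e_t(x))$ defines an element of $\mathcal L$. Every $x\in\mathcal X(o)$ gives a point of $F$, at which the dual constraint reads
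\[
\sum_{t=1}^Ta_t\left\{\frac{\sigma y_t}{e_t(x_{t-1})}-\ell_t(x_{t-1},x_t)\right\}\le G(o)-f_0(o)-\sum_{t=1}^T(1-a_t)f_t(\partial).
\]
The right side does not depend on $x$. Its expectation is $\E[G(O)]-\sum_j\int f_j\,d\mu_j\le U^*+\gamma$. Letting $\gamma\to0$ gives $U(\sigma)\le U^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ate}(b)]
Suppose that $e_t(\xi_{t-1})=f_0(\xi_0)$ almost surely. For $1\le s\le t-1$, define $f_s(\xi_s)=\E[e_t(\xi_{t-1})\mid\xi_s]$, so that $f_{t-1}=e_t$. By the Markov property,
\[
f_s(\xi_s)=\E[e_t(\xi_{t-1})\mid\xi_0,\dots,\xi_s]=f_0(\xi_0).
\]
In particular $f_s(\xi_s)=f_{s-1}(\xi_{s-1})$ almost surely. Under every $Q\in\mathcal Q$, the pair $(X_{s-1},X_s)$ is distributed as $(\xi_{s-1},\xi_s)$. Chaining these equalities gives $e_t(X_{t-1})=f_0(Y_0)$ almost surely. If this holds for every $t$, then $\Phi$ is constant on $\mathcal Q$ and $\theta$ is identified.

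Conversely, suppose that the condition fails at some time $t_*$. Necessarily $t_*\ge2$. Work under the Markov completion $Q$, and write $\E_*$ for expectation given $Y_0$ and $A_1=1$. Under this conditioning the path $X=(X_t)$ is independent of $O$, and is distributed as the chain $\xi$ started at $Y_0$. Put
\[
V=(Y_t)_{t=2}^T,\qquad W=(1/e_t(X_{t-1}))_{t=2}^T,\qquad g=W_{t_*}-\E_*[W_{t_*}],\qquad b(Y_0)=\E_*[gW].
\]
The coordinate of $b(Y_0)$ indexed by $t_*$ is the conditional variance of $W_{t_*}$. By assumption and positivity, it is nonzero with positive probability given $A_1=1$. Put $S=b(Y_0)^\top V$ and $f=\arctan S-\E_*[\arctan S]$.

The functions $f$ and $g$ are bounded, so $dQ'=(1+\gamma A_1fg)\,dQ$ is nonnegative for small $\gamma>0$. On $\{A_1=1\}$, $g$ has mean zero given $O$, and $f$ has mean zero given $X$. The treatment path is fixed on this event. Hence $Q'$ and $Q$ give the same distribution to $O$, and the same distribution to $(X,A_0,\dots,A_T)$. It follows that $Q'\in\mathcal Q$.

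The term $t=1$ of $\Phi$ depends only on the distribution of $O$. Conditional independence therefore gives
\[
\Phi(Q')-\Phi(Q)=\gamma\,\E[A_1fg\,V^\top W]=\gamma\,\E[A_1fS]
=\gamma\,\E\big[A_1\Cov(\arctan S,S\mid Y_0,A_1=1)\big].
\]
The covariance is nonnegative. It is positive whenever $b(Y_0)\ne0$, because $V$ is not concentrated on an affine hyperplane. So $\Phi(Q')>\Phi(Q)$, and $\theta$ is not identified.
\end{proof}

\begin{remark}
Proposition~\ref{p:att}(a) fails without staggered adoption. Let $T=2$, $A_0=X_0=0$ and $Y_t(1)=0$, and let $A_1,X_1$ be independent fair coins. In a first law, $A_2$ is another independent fair coin and $X_2=X_1$. In a second law, $A_2$ is an independent fair coin if $A_1=0$, and $A_2=X_1$ if $A_1=1$. Set $X_2=X_1$ if $(A_1,A_2)=(0,0)$, let $X_2$ be a fair coin if $(A_1,A_2)=(1,0)$, and draw $X_2\sim\mathrm{Bernoulli}\{(1+2X_1)/3\}$ if $A_2=1$. In the second law $P(X_2=1\mid X_1,A_2)=(1+2X_1)/3$ and $e_2(X_1)=(1+2X_1)/4$. Both laws satisfy the assumptions and generate the same observed data, but $\E[X_2]$ is $1/2$ in one and $2/3$ in the other.
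\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:est}]
Write $\psi=\E[X_t]$ and $\varphi=\varphi(O;q,w)$, and let $\pi_s$ be the distribution of $X_s$. By \eqref{eq:overlap}, which does not use Assumption~\ref{a:const}, $X_t$ has finite variance. Jensen's inequality then gives $q_s\in L^2(\pi_s)$.

Take any $\tilde q_s\in L^2(\pi_s)$ with $\tilde q_t(x)=x$, and any bounded $\tilde w_s$. By Lemma~\ref{l:structure}, $w_s\,d\kappa_s=d\pi_{s-1}$ and $\pi_{s-1}K_s=\pi_s$. The mean of $\varphi(O;\tilde q,w)$ therefore telescopes to $\psi$. Consequently,
\begin{equation}\label{eq:remainder}
\E[\varphi(O;\tilde q,\tilde w)]-\psi=\sum_{s=1}^t\int(\tilde w_s-w_s)(K_s\tilde q_s-\tilde q_{s-1})\,d\kappa_s.
\end{equation}
Since $K_sq_s=q_{s-1}$, this vanishes if $\tilde w=w$ or $\tilde q=q$. Because $\kappa_s\le\pi_{s-1}$, the Cauchy--Schwarz and Jensen inequalities bound its absolute value at $(\hat q,\hat w)$ by $2t\,r_qr_w=o_P(n^{-1/2})$.

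Next, $\varphi(\cdot\,;\hat q,\hat w)-\varphi(\cdot\,;q,\hat w)$ has $L^2$ norm $O(r_q)$. Each term of $\varphi(\cdot\,;q,\hat w)-\varphi$ is a fixed square-integrable function times a uniformly bounded factor that tends to zero in probability. So the total $L^2$ error is $o_P(1)$. Chebyshev's inequality on each fold, conditionally on the other folds, now gives
\[
\frac1n\sum_i\hat\varphi_i=\frac1n\sum_i\varphi(O_i;q,w)+o_P(n^{-1/2}).
\]
By the delta method, $\hat\tau_t$ is asymptotically linear with influence function $(Y_t-\varphi-\tau_tA_t)/p_t$.

For efficiency, let $g(O)$ be bounded with mean zero, and let $dP_\gamma=(1+\gamma g)\,dP$. Under $P_\gamma$, each of $\kappa_s$, $\omega_s$ and $K_s(x,\cdot)$ has density $1+O(\gamma)$, uniformly, with respect to its value under $P$. By \eqref{eq:nu}, so does $\nu_s$. Thus $\lambda=0$ remains admissible, and by Lemma~\ref{l:structure} $P_\gamma$ lies in the model for small $|\gamma|$. The tangent space is therefore the space of all mean-zero functions in $L^2(P)$.

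Apply \eqref{eq:remainder} under $P_\gamma$, with $(\tilde q,\tilde w)$ equal to the functions $(q,w)$ of $P$. The first factor in each integral is uniformly $O(\gamma)$, since $w_s=1+d\nu_s/d\kappa_s$. The second is at most $C|\gamma|K_s|q_s|$ in absolute value. Hence
\[
\psi(P_\gamma)=\psi(P)+\gamma\,\E[\varphi g]+O(\gamma^2).
\]
So $\varphi-\psi$ is the efficient influence function of $\psi$. Applying the chain rule to $\tau_t=(\E[Y_t]-\psi)/p_t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:joint}]
By Assumption~\ref{a:joint}, $K_t^a$ is the conditional distribution of $Y_t(a)$ given $X_{t-1}$. So $Y_t(a)$ has distribution $\pi_0K_1^0\cdots K_{t-1}^0K_t^a$, where $\pi_0$ is the distribution of $X_0$. It remains to identify $\pi_0$, which is immediate if $p_0=0$.

Otherwise let $\lambda_a=P(X_0\in\cdot\,,A_0=1,A_1=a)$. By the second part of Assumption~\ref{a:joint}, $\lambda_a$ is absolutely continuous with respect to the distribution of $Y_0$ given $A_0=0$. By the first part,
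\[
\lambda_aK_1^a=P(Y_1\in\cdot\,,A_0=1,A_1=a).
\]
Injectivity determines $\lambda_0$ and $\lambda_1$, and hence $\pi_0=P(Y_0\in\cdot\,,A_0=0)+\lambda_0+\lambda_1$.
\end{proof}

\end{document}
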